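\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ch}{\widehat{\mathcal{C}}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\mfC}{\mathfrak{C}}
\newcommand{\un}{\underline}
\newcommand{\one}{{\underline{1}}}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Fr}{\textup{(Fr)}}
\newcommand{\Sep}{\textup{(Sep)}}
\newcommand{\Nn}{\textup{(N)}}

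\begin{document}
\title[Cowreaths beyond tensor generators]
{Frobenius and separable functors for entwined modules over cowreaths: beyond tensor generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cowreath in an arbitrary monoidal category $\Cc$ is shown to be Frobenius (resp. coseparable) if and only if the forgetful functor on its entwined modules is Frobenius (resp. separable) in every $\Cc$-category. By a theorem of Bulacu, Caenepeel and Torrecillas, it suffices to test this in $\Cc$ itself when the unit object is a $\ot$-generator. We prove both parts of that theorem under strictly weaker hypotheses, and show in which sense these are necessary. The theorem extends to bimodules over any algebra over an algebraically closed field. We determine exactly when each part holds for representations of groups, for representations of finite dimensional Hopf algebras, and for fusion categories.
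\end{abstract}

\maketitle

\section*{Introduction}
Whether a forgetful functor is Frobenius or separable can often be decided by solving a few equations in the structure that defines it. For Doi-Hopf modules and entwined modules over a commutative ring, see \cite{br,cmz}. Bulacu, Caenepeel and Torrecillas \cite{bct} extended this principle to cowreaths in a monoidal category $\Cc$. A cowreath $(A,X,\psi)$ is given by an algebra $A$ in $\Cc$ and a coalgebra $(X,\psi)$ in a monoidal category $\Tc_A^\#$ attached to $A$. It comes with a forgetful functor $F:\Cc(\psi)_A^X\to\Cc_A$ from entwined modules to $A$-modules. Consider the following two properties of $\Cc$.
\begin{itemize}
\item[\Fr] For every cowreath in $\Cc$, the functor $F$ is Frobenius if and only if $(X,\psi)$ is a Frobenius coalgebra in $\Tc_A^\#$.
\item[\Sep] For every cowreath in $\Cc$, the functor $F$ is separable if and only if $(X,\psi)$ is a coseparable coalgebra in $\Tc_A^\#$.
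\end{itemize}
The main results of \cite{bct}, Theorems 4.8 and 6.5, establish \Fr{} and \Sep{} when the unit object $\one$ is a left $\ot$-generator. This hypothesis goes back to \cite{bt}, and it is retained in later work, see \cite{mt} and the recent account in \cite[Sec.~2]{renda}. It is restrictive. It excludes the representation category of every nontrivial group and every nontrivial fusion category, and the examples ${}_R\Mc_R$ listed in \cite{bct} require $R$ to be Azumaya. Our purpose is to find out what is true without it.

There are three main results. The first needs no hypothesis on $\Cc$. Entwined modules can be formed in any right $\Cc$-category $\Dc$, which gives a forgetful functor $F_\Dc$. Theorem~\ref{th:main} states that $(X,\psi)$ is Frobenius (resp. coseparable) if and only if every $F_\Dc$ is Frobenius (resp. separable), and that one explicit $\Cc$-category tests all cowreaths. No compatibility with tensor products is imposed on the adjunctions or splittings.

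The other two results concern the functor $F=F_\Cc$. Theorem~\ref{th:frob} states that \Fr{} holds as soon as every natural transformation $N\to N\ot Y$ is induced by a morphism $\one\to Y$. This is the case, for instance, if $\one$ is a generator in the ordinary sense. Adjunctions that make $F$ Frobenius then correspond bijectively to Frobenius systems, and for additive $\Cc$ our condition is also necessary for this. For \Sep{} it is enough to have a certain averaging operator, which we call an expectation (Proposition~\ref{pr:sep}). Theorem~\ref{th:finite} states that for a finite tensor category this condition is necessary too, and that it amounts to the splitting of one morphism in the Drinfeld center.

The outcome for the standard families of examples is given below. The field $k$ is arbitrary in the second line and algebraically closed in the other three.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
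\begin{tabular}{p{3.6cm}|p{3.8cm}|p{3.7cm}}
$\Cc$ & \Fr{} holds & \Sep{} holds\\ \hline
bimodules over a $k$-algebra & always & always\\
modules over a group algebra $k\Gamma$ & iff $\{1\}$ is the only finite conjugacy class of $\Gamma$ & always\\
a fusion category & iff $\Cc\simeq\mathrm{vec}_k$ & iff $\dim\Cc\neq0$\\
$H$-mod, $H$ a finite dimensional Hopf algebra & iff $H=k$ & iff $H$ has an ad-invariant integral
\end{tabular}
\end{center}

Several earlier results are related to ours. Ardizzoni \cite{ard} observed that the forgetful functor on modules over an algebra in a monoidal category can be separable although the algebra is not. Ad-invariant integrals serve as averaging operators in \cite{ard,ams}, in order to compare (co)module algebras with their underlying algebras. Douglas, Schommer-Pries and Snyder \cite[Sec.~2.5]{dsps} proved that semisimple module categories over a fusion category of nonzero dimension are separable, which gives the case $A=\one$ of \Sep{} for these categories. Conditions that force natural transformations to respect an action are studied in \cite{mu}. For tensor functors, the gap between plain and equivariant Frobenius properties is studied in \cite{jy}.

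Section~\ref{se:prel} fixes the notation. In Section~\ref{se:general} we enlarge $\Cc$ to a monoidal category in which the Frobenius and separability equations describe $F_\Dc$ exactly, and we deduce Theorem~\ref{th:main}. In Section~\ref{se:descent} we bring solutions of these equations back to $\Cc$, and we treat bimodules. In Section~\ref{se:center} we construct, from coalgebras in the center of $\Cc$, the cowreaths that are needed for the converse statements, and we treat groups. Section~\ref{se:finite} is devoted to finite tensor categories.

\section{Preliminaries}\label{se:prel}
\subsection{Monoidal categories}
We keep the conventions of \cite{bct}. Monoidal categories and right $\Cc$-categories (module categories) are treated as strict. Juxtaposition of objects or morphisms denotes the tensor product or the action, composition is always written $\circ$, and an object also stands for its identity morphism. An algebra has structure maps $m$ and $\eta$, and right actions are denoted by $\mu$. We call a monoidal category additive if it is an additive category with a biadditive tensor product.

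An object $V$ is a left $\ot$-generator if two morphisms $f,g:NP\to Q$ coincide whenever $f\circ hP=g\circ hP$ for all $h:V\to N$. An adjunction $X\dashv Y$ is given by $b:\one\to YX$ and $d:XY\to\one$ with $Yd\circ bY=Y$ and $dX\circ Xb=X$.

The center $\Zc$ of $\Cc$ has as objects the objects $Z$ of $\Cc$ equipped with a half-braiding, that is, a natural isomorphism $c_N=c^Z_N:ZN\to NZ$ with $c_{MN}=Mc_N\circ c_MN$. Its morphisms commute with the half-braidings, and $c_N^{ZZ'}=c_N^ZZ'\circ Zc_N^{Z'}$. The category $\Zc$ is braided, so a right adjoint in $\Zc$ is also a left adjoint.

\subsection{Frobenius and coseparable coalgebras}
Let $(C,\Delta,\va)$ be a coalgebra in a monoidal category. A Casimir morphism is a morphism $B:CC\to\one$ with $CB\circ\Delta C=BC\circ C\Delta$. It is normalized if $B\circ\Delta=\va$, and $C$ is coseparable if it has a normalized Casimir morphism, see \cite[Prop.~6.3]{bct}. A Frobenius system $(t,B)$ consists of $t:\one\to C$ and a Casimir morphism $B$ with $B\circ tC=\va=B\circ Ct$. If one exists, then $C$ is called Frobenius, and the definitions give
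\begin{equation}\label{eq:snake}
CB\circ(\Delta\circ t)C=C=BC\circ C(\Delta\circ t).
\end{equation}
Both notions are preserved by strong monoidal functors, and are unchanged if the tensor product is reversed. The next two lemmas are known.

\begin{lemma}\label{le:comatrix}
Let $X\dashv Y$, and consider the coalgebra $XY$ with $\Delta=XbY$ and $\va=d$. If $b$ has a left inverse, then $XY$ is coseparable. If $Y\dashv X$, then $XY$ is Frobenius.
\end{lemma}

\begin{proof}
For $r:YX\to\one$, the morphism $B_r=d\circ XrY$ is Casimir, because both sides of the defining equation equal $XrY$. It is normalized if $r\circ b=\one$. If $b',d'$ define an adjunction $Y\dashv X$, then $(b',B_{d'})$ is a Frobenius system.
\end{proof}

A functor is Frobenius if it has a right adjoint that is a left adjoint as well. A functor with a right adjoint is separable if and only if the unit of the adjunction has a natural left inverse \cite{rafael}. A comonad is a coalgebra in a category of endofunctors, and for comonads these notions agree with the previous ones, compare \cite{street,bbw}. We include the proof since its formulas are used later.

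\begin{lemma}\label{le:comonad}
Let $T$ be a comonad on $\Ec$, with forgetful functor $F:\Ec^T\to\Ec$ and cofree functor $G$. Adjunctions $G\dashv F$ correspond bijectively to Frobenius systems for $T$. The functor $F$ is separable if and only if $T$ is coseparable.
\end{lemma}

\begin{proof}
We first show that the formulas
\begin{equation}\label{eq:theta}
B_N=\va_N\circ\vartheta_{GN},\qquad \vartheta_{(M,\rho)}=B_M\circ T\rho
\end{equation}
match natural transformations $\vartheta:GF\to\Id$ with Casimir morphisms $B$. Given $\vartheta$, colinearity and naturality yield
\[
T\vartheta_{GN}\circ\Delta_{TN}=\Delta_N\circ\vartheta_{GN}=\vartheta_{GTN}\circ T\Delta_N .
\]
Composing the first equality with $T\va_N$ and the second with $\va_{TN}$, we find that $TB_N\circ\Delta_{TN}=\vartheta_{GN}=B_{TN}\circ T\Delta_N$. Naturality with respect to $\rho:M\to GM$ gives the second formula in \eqref{eq:theta}. Conversely, if $B$ is Casimir, then $B_M\circ T\rho$ is colinear, since
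\[
\rho\circ B_M\circ T\rho=B_{TM}\circ T\Delta_M\circ T\rho
=TB_M\circ\Delta_{TM}\circ T\rho=T(B_M\circ T\rho)\circ\Delta_M,
\]
and $\va_N\circ B_{TN}\circ T\Delta_N=B_N$.

Now $\vartheta_M\circ\rho=B_M\circ\Delta_M\circ\rho$, and $\vartheta_M\circ t_M=B_M\circ t_{TM}\circ\rho$ for $t:\Id\to T$. These are identities for all $M$ if and only if $B\circ\Delta=\va$, respectively $B\circ tT=\va$. For the necessity, take $M=GN$ and compose with $\va_N$. Finally, a colinear morphism into $GN$ is determined by its composite with $\va_N$, so $\vartheta_{GN}\circ Tt_N$ is the identity if and only if $B_N\circ Tt_N=\va_N$.
\end{proof}

\subsection{Cowreaths and entwined modules}
Let $A$ be an algebra in $\Cc$. An object of $\Tc_A^\#=\Tc(\Cc)_A^\#$ is an object $P$ of $\Cc$ with a morphism $\psi:PA\to AP$ such that $\psi\circ Pm=mP\circ A\psi\circ\psi A$ and $\psi\circ P\eta=\eta P$. A morphism $P\to Q$ is a morphism $f:P\to AQ$ in $\Cc$ such that
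\begin{equation}\label{eq:mor}
mQ\circ Af\circ\psi=mQ\circ A\psi\circ fA.
\end{equation}
The composite of $f$ and $g:Q\to Q'$ is $mQ'\circ Ag\circ f$, and the identity of $P$ is $\eta P$. The tensor product is $(PP',\psi P'\circ P\psi)$ on objects and $mQQ'\circ A\psi Q'\circ ff'$ on morphisms $f:P\to Q$, $f':P'\to Q'$.

A cowreath $(A,X,\psi)$ is a coalgebra $(X,\psi)$ in $\Tc_A^\#$, with structure maps $\delta:X\to AXX$ and $\epsilon:X\to A$. In terms of $\Cc$, a normalized Casimir morphism for it is a morphism $B:XX\to A$ satisfying
\begin{equation}\label{eq:cas}
\begin{aligned}
m\circ BA&=m\circ AB\circ\psi X\circ X\psi,\\
mX\circ A\psi\circ AXB\circ\delta X&=mX\circ ABX\circ\psi XX\circ X\delta,\\
m\circ AB\circ\delta&=\epsilon.
\end{aligned}
\end{equation}

Let $\Dc$ be a right $\Cc$-category. By \cite[Prop.~2.1]{bct}, the category $\Dc_A$ of right $A$-modules in $\Dc$ is a right $\Tc_A^\#$-category, with
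\begin{equation}\label{eq:action}
M\diamond P=(MP,\ \mu P\circ M\psi),\qquad M\diamond f=\mu Q\circ Mf.
\end{equation}
A cowreath therefore defines a comonad $-\diamond X$ on $\Dc_A$, whose comodules are the entwined modules. We write $F_\Dc:\Dc(\psi)_A^X\to\Dc_A$ for the forgetful functor and $G_\Dc$ for its right adjoint, and we omit the subscript if $\Dc=\Cc$.

\section{Entwined modules in arbitrary module categories}\label{se:general}
\subsection{The monoidal category $\Cc[\Dc]$}
Let $\Dc$ be a right $\Cc$-category. The category $\Cc[\Dc]$ has the same objects as $\Cc$, and a morphism $\alpha:P\to Q$ is a family $\alpha_N:NP\to NQ$ that is natural in $N\in\Dc$. We pass to a larger universe if these families do not form a set. For $\alpha:P\to Q$ and $\beta:P'\to Q'$ put
\[
(\alpha\beta)_N=\beta_{NQ}\circ\alpha_NP'=\alpha_NQ'\circ\beta_{NP}.
\]
In particular, $(V\alpha)_N=\alpha_{NV}$ and $(\alpha V)_N=\alpha_NV$. This is the horizontal composition of natural transformations, so $\Cc[\Dc]$ is a strict monoidal category. It acts on $\Dc$ by $N\alpha=\alpha_N$, and there is a strict monoidal functor
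\[
J:\Cc\to\Cc[\Dc],\qquad J(f)_N=Nf.
\]
By means of $J$, algebras and cowreaths in $\Cc$ are also algebras and cowreaths in $\Cc[\Dc]$. The next result is a form of the description of $2$-cells by Lack and Street \cite{ls}.

\begin{proposition}\label{pr:nat}
For $P,Q\in\Tc_A^\#$, the action \eqref{eq:action} induces a bijection
\[
\Tc(\Cc[\Dc])_A^\#(P,Q)\cong\Nat(-\diamond P,-\diamond Q),
\]
where $-\diamond P$ and $-\diamond Q$ are endofunctors of $\Dc_A$. Corresponding elements $f$ and $\theta$ are related by
\begin{equation}\label{eq:nat}
\theta_M=\mu Q\circ f_M,\qquad f_N=\theta_{NA}\circ N\eta P.
\end{equation}
\end{proposition}

\begin{proof}
If $\theta$ comes from $f$, then naturality of $f$ gives
\[
\theta_{NA}\circ N\eta P=NmQ\circ f_{NA}\circ N\eta P=NmQ\circ N\eta AQ\circ f_N=f_N.
\]
Conversely, start from $\theta$ and define $f:P\to AQ$ in $\Cc[\Dc]$ by the second formula. The action $\mu:MA\to M$ is $A$-linear, hence
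\[
\mu Q\circ f_M=\theta_M\circ\mu P\circ M\eta P=\theta_M.
\]
It remains to verify \eqref{eq:mor}. The component at $N$ of its left hand side is $NmQ\circ f_{NA}\circ N\psi=\theta_{NA}\circ N\psi$. Since $N\psi=\mu_{NA\diamond P}\circ N\eta PA$ and $\theta_{NA}$ is $A$-linear, this equals
\[
\mu_{NA\diamond Q}\circ\theta_{NA}A\circ N\eta PA=NmQ\circ NA\psi\circ f_NA,
\]
which is the component of the right hand side.
\end{proof}

\begin{corollary}\label{co:enlarge}
Let $(A,X,\psi)$ be a cowreath in $\Cc$. Adjunctions $G_\Dc\dashv F_\Dc$ correspond bijectively to Frobenius systems for $(X,\psi)$ in $\Tc(\Cc[\Dc])_A^\#$. The functor $F_\Dc$ is separable if and only if $(X,\psi)$ is coseparable in $\Tc(\Cc[\Dc])_A^\#$.
\end{corollary}

\begin{proof}
The bijections of Proposition~\ref{pr:nat} come from an action. They therefore preserve composition and turn tensor products into horizontal composites, in reverse order. So they match Frobenius systems and normalized Casimir morphisms for $(X,\psi)$ with those for the comonad $-\diamond X$, and Lemma~\ref{le:comonad} applies.
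\end{proof}

\subsection{A module category that tests all cowreaths}
We construct a right $\Cc$-category $\Uc$ for which $J$ is invertible. It is the collage of a profunctor between copies of $\Cc$. The objects of $\Uc$ are the pairs $(v,W)$, where $W\in\Cc$ and $v$ is either an object of $\Cc$ or an additional symbol $*$. For $V\in\Cc$ and arbitrary $v$, put
\begin{align*}
\Uc\bigl((v,W),(v,W')\bigr)&=\Cc(W,W'),\\
\Uc\bigl((V,W),(*,W')\bigr)&=\Cc(W,W')\sqcup\Cc(VW,W').
\end{align*}
There are no other morphisms. Elements of the two summands are written $[u]_0$ and $[w]_1$. For fixed $v$, morphisms are composed as in $\Cc$. The remaining composites are
\[
h\circ[u]_0\circ g=[h\circ u\circ g]_0,\qquad h\circ[w]_1\circ g=[h\circ w\circ Vg]_1.
\]
The action is given on objects by $(v,W)P=(v,WP)$. A morphism $f$ of $\Cc$ acts by tensoring on the right, with $[u]_0f=[uf]_0$ and $[w]_1f=[wf]_1$. The axioms of a right $\Cc$-category follow from the functoriality and associativity of $\ot$.

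\begin{proposition}\label{pr:universal}
The functor $J:\Cc\to\Cc[\Uc]$ is an isomorphism of monoidal categories.
\end{proposition}

\begin{proof}
Evaluation at $(*,\one)$ shows that $J$ is faithful. Take $\alpha:P\to Q$ in $\Cc[\Uc]$. Each $\alpha_{(v,W)}$ is a morphism $WP\to WQ$ in $\Cc$; let $f=\alpha_{(*,\one)}$. Naturality with respect to $[W]_0:(V,W)\to(*,W)$ and $[V]_1:(V,\one)\to(*,V)$ gives, respectively,
\[
\alpha_{(V,W)}=\alpha_{(*,W)}\quad\text{and}\quad\alpha_{(*,V)}=V\alpha_{(V,\one)}.
\]
The first formula shows that $\alpha_{(V,\one)}=f$, and then the second shows that $\alpha_{(*,V)}=Vf$ for all $V$. Using the first formula again, we obtain $\alpha=J(f)$.
\end{proof}

\begin{theorem}\label{th:main}
For a cowreath $(A,X,\psi)$ in an arbitrary monoidal category $\Cc$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $(X,\psi)$ is a Frobenius (resp. coseparable) coalgebra in $\Tc_A^\#$;
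\item[(ii)] $F_\Dc$ is Frobenius (resp. separable) for every right $\Cc$-category $\Dc$;
\item[(iii)] $F_\Uc$ is Frobenius (resp. separable).
\end{itemize}
Moreover, Frobenius systems for $(X,\psi)$ correspond bijectively to adjunctions $G_\Uc\dashv F_\Uc$.
\end{theorem}

\begin{proof}
\un{$(i)\Rightarrow(ii)$}. Apply $J$ to a Frobenius system or to a normalized Casimir morphism, and use Corollary~\ref{co:enlarge}.\\
\un{$(ii)\Rightarrow(iii)$} is trivial.\\
\un{$(iii)\Rightarrow(i)$} and the last statement follow from Corollary~\ref{co:enlarge} and Proposition~\ref{pr:universal}.
\end{proof}

\section{Descent of Frobenius systems and Casimir morphisms}\label{se:descent}
From now on $\Dc=\Cc$, and we write $\Ch=\Cc[\Cc]$. Since $J(f)_\one=f$, we can regard $\Cc$ as a monoidal subcategory of $\Ch$. By Corollary~\ref{co:enlarge}, property \Fr{} says that a cowreath in $\Cc$ that is Frobenius over $\Ch$ is already Frobenius over $\Cc$, and likewise for \Sep.

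For $\alpha\in\Ch(P,Q)$ and $h:\one\to N$ in $\Cc$, naturality gives
\begin{equation}\label{eq:gen}
\alpha_N\circ hP=hQ\circ\alpha_\one=N\alpha_\one\circ hP.
\end{equation}
If $\one$ is a left $\ot$-generator, it follows that $\Ch=\Cc$, and we recover \cite[Theorems 4.8 and 6.5]{bct}. Much less is needed.

\subsection{Frobenius systems}
We say that $\Cc$ satisfies condition \Nn{} if $\Ch(\one,Y)=\Cc(\one,Y)$ for all $Y$. In other words, every natural transformation $\alpha_N:N\to NY$ has the form $\alpha_N=N\alpha_\one$. Taking $P=\one$ in \eqref{eq:gen}, we see that \Nn{} holds if $\one$ is a generator in the ordinary sense.

If $\Cc$ is additive and $Y\in\Cc$, then $A_Y=\one\oplus Y$ denotes the algebra in which $Y$ is an ideal of square zero. The projection $\pi:A_Y\to\one$ is an algebra morphism, and the inclusion $i:Y\to A_Y$ satisfies
\begin{equation}\label{eq:squarezero}
m\circ iA_Y=i\circ Y\pi,\qquad m\circ A_Yi=i\circ\pi Y.
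\end{equation}

\begin{theorem}\label{th:frob}
Consider the following assertions about a monoidal category $\Cc$:
\begin{itemize}
\item[(i)] $\Cc$ satisfies \Nn;
\item[(ii)] for every cowreath $(A,X,\psi)$ in $\Cc$, the canonical map from Frobenius systems for $(X,\psi)$ in $\Tc_A^\#$ to adjunctions $G\dashv F$ is bijective;
\item[(iii)] $\Cc$ satisfies \Fr.
\end{itemize}
Then $(i)\Rightarrow(ii)\Rightarrow(iii)$. If $\Cc$ is additive, then (i) and (ii) are equivalent.
\end{theorem}

\begin{proof}
By Corollary~\ref{co:enlarge}, (ii) means that both members of every Frobenius system $(t,B)$ for $(X,\psi)$ in $\Tc(\Ch)_A^\#$ lie in $\Cc$. Clearly this implies (iii).

\un{$(i)\Rightarrow(ii)$}. The morphism $t:\one\to AX$ lies in $\Cc$ by \Nn. To deal with $B$, we use the fact that the unit of an adjunction determines its counit, as in Kelly's doctrinal adjunction \cite{kelly}. Let $\theta$ and $\vartheta$ be the unit and counit of the adjunction $G\dashv F$ defined by $(t,B)$, so that $\theta_M=\mu X\circ Mt$.

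Tensoring on the left by $V\in\Cc$ defines endofunctors of $\Cc_A$ and of $\Cc(\psi)_A^X$ that commute with $F$ and $G$, and $\theta_{VM}=V\theta_M$. For an entwined module $M$, the counit $\vartheta_{VM}$ is the only morphism of entwined modules $g:GF(VM)\to VM$ with $g\circ\theta_{VM}=VM$. The morphism $V\vartheta_M$ has this property, hence $\vartheta_{VM}=V\vartheta_M$. Now \eqref{eq:theta} and \eqref{eq:nat} give
\[
B_V=Vm\circ VA\epsilon\circ\vartheta_{G(VA)}\circ V\eta XX
=V\bigl(m\circ A\epsilon\circ\vartheta_{G(A)}\circ\eta XX\bigr)=VB_\one ,
\]
so $B$ lies in $\Cc$.

\un{$(ii)\Rightarrow(i)$}, for additive $\Cc$. The category $\Ch$ is additive as well. Take $\alpha\in\Ch(\one,Y)$, and put $A=A_Y$ and $a=i\circ\alpha\in\Ch(\one,A)$. It follows from \eqref{eq:squarezero} that
\[
m\circ Aa=a\circ\pi=m\circ aA\quad\text{and}\quad m\circ aa=0.
\]
Thus $\eta+a$ and $\eta-a$ are mutually inverse endomorphisms of the unit object of $\Tc(\Ch)_A^\#$. They form a Frobenius system for the trivial cowreath, given by $X=\one$ and $\delta=\epsilon=\eta$. By (ii), $\eta+a$ lies in $\Cc$, and so does its component $\alpha$.
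\end{proof}

\subsection{Casimir morphisms}
\begin{definition}
An expectation on $\Cc$ is a family of maps $E:\Ch(P,Q)\to\Cc(P,Q)$ such that
\[
E(f)=f,\qquad E(g\circ\alpha\circ f)=g\circ E(\alpha)\circ f,\qquad E(V\alpha W)=VE(\alpha)W,
\]
for all objects $V,W$, all $f,g$ in $\Cc$ and all $\alpha$ in $\Ch$ for which the formulas make sense.
\end{definition}

\begin{proposition}\label{pr:sep}
A monoidal category with an expectation satisfies \Sep.
\end{proposition}

\begin{proof}
If $F$ is separable, then \eqref{eq:cas} has a solution $B$ in $\Ch$, by Corollary~\ref{co:enlarge}. On each side of each equation, $B$ occurs at most once, tensored with objects and composed with morphisms of $\Cc$. Applying $E$, we find that $E(B)$ is a solution in $\Cc$.
\end{proof}

\subsection{Bimodules over an arbitrary algebra}
In this subsection the symbol $\ot$ without subscript is the tensor product over a field $k$.

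\begin{theorem}\label{th:bimod}
Let $R$ be a nonzero $k$-algebra with center $K$, and let $\Cc={}_R\Mc_R$.
\begin{itemize}
\item[(i)] $\Cc$ satisfies \Sep.
\item[(ii)] $\Cc$ satisfies \Nn{} if and only if $K=k$.
\item[(iii)] If every finitely generated subalgebra of $K$ admits an algebra morphism to $k$, then $\Cc$ satisfies \Fr. In particular, this holds for all $R$ if $k$ is algebraically closed.
\end{itemize}
\end{theorem}

\begin{proof}
We first compute $\Ch$. Take $\alpha\in\Ch(P,Q)$ and consider its component at the free bimodule $R\ot R$, which is a map $R\ot P\to R\ot Q$. Denote the image of $1\ot p$ by $a(p)=\sum z_j\ot q_j$. Naturality with respect to the maps $R\ot R\to N$, $r\ot s\mapsto rns$, gives
\begin{equation}\label{eq:bimod}
\alpha_N(n\ot_Rp)=\sum z_jn\ot_Rq_j.
\end{equation}
Left $R$-linearity of $\alpha_{R\ot R}$ now shows that $\sum z_jr\ot q_j=\sum rz_j\ot q_j$ for all $r\in R$, so $a(p)\in K\ot Q$. Since $\alpha_{R\ot R}$ is balanced and right $R$-linear, $a:P\to K\ot Q$ is a bimodule map, with $R$ acting on the factor $Q$. Conversely, every such bimodule map defines a morphism of $\Ch$ by \eqref{eq:bimod}. Hence
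\[
\Ch(P,Q)\cong\Cc(P,K\ot Q).
\]
By \eqref{eq:bimod}, composites and tensor products in $\Ch$ are formed as in $\Cc$, while multiplying the coefficients in $K$. The subcategory $\Cc$ corresponds to the maps with values in $k\ot Q$. This proves (ii); for the necessity, take $P=Q=R$.

(i) Choose a linear map $\phi:K\to k$ with $\phi(1)=1$. Then $E(\alpha)=(\phi\ot Q)\circ a$ is an expectation, and Proposition~\ref{pr:sep} applies.

(iii) For a subalgebra $S\subseteq K$, the maps $P\to S\ot Q$ form a monoidal subcategory $\Cc\langle S\rangle$ of $\Ch$. An algebra morphism $S\to k$ induces a strict monoidal functor $\Cc\langle S\rangle\to\Cc$ that is the identity on $\Cc$. It is therefore enough to show that any Frobenius system $(t,B)$ over $\Ch$ lies in $\Cc\langle S\rangle$ for some finitely generated $S$. This is clear for $t$, which is determined by $t(1)$.

Let $\mfC=A\ot_RX$ be the $A$-coring associated with the cowreath, see \cite[Sec.~5]{bct}. Extending $t$ and $B$ to left $K\ot A$-linear maps, we obtain a Frobenius system $(\bar t,\bar B)$ for the $K\ot A$-coring $K\ot\mfC$. Write $\Delta(\bar t(1))$ as a finite sum $\sum_j z_j\ot(u_j\ot_Av_j)$. By \eqref{eq:snake},
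\[
1\ot u=\sum_jz_j\bar B(u\ot_Au_j)v_j\qquad\text{for all }u\in\mfC.
\]
Applying $\phi\ot\mfC$, we see that the $v_j$ generate $\mfC$ as a left $A$-module. Then the $v_j\ot_Av_l$ generate $\mfC\ot_A\mfC$ as a left $A$-module. Let $S$ be generated by the finitely many coefficients in $K$ needed to write down $t(1)$ and the elements $\bar B(v_j\ot_Av_l)$. Since $\bar B$ is left $A$-linear, it maps $\mfC\ot_A\mfC$ into $S\ot A$, as required. The last assertion follows from the Nullstellensatz.
\end{proof}

Parts (ii) and (iii) show that the implication $(ii)\Rightarrow(iii)$ in Theorem~\ref{th:frob} cannot be reversed in general.

\section{Cowreaths versus coalgebras in the center}\label{se:center}
\subsection{Cowreaths over a square zero extension}
The next result turns \Fr{} and \Sep{} into restrictions on the forgetful functor $\Zc\to\Cc$.

\begin{proposition}\label{pr:center}
Let $\Cc$ be an additive monoidal category with a left $\ot$-generator $V$, and let $D$ be a coalgebra in $\Zc$.
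\begin{itemize}
\item[(i)] If $\Cc$ satisfies \Fr{} and $D$ is Frobenius in $\Cc$, then $D$ is Frobenius in $\Zc$.
\item[(ii)] If $\Cc$ satisfies \Sep{} and $D$ is coseparable in $\Cc$, then $D$ is coseparable in $\Zc$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $A=A_V$. There is a strict monoidal functor $\Zc\to\Tc_A^\#$, given by $Z\mapsto(Z,c_A)$ and $f\mapsto\eta f$. Let $X$ be the co-opposite coalgebra of $D$ in $\Zc$, that is, the object $D$ with comultiplication $c_D\circ\Delta$. Its image is a cowreath $(A,X,c_A)$. The braiding makes the identity functor a monoidal equivalence between $\Zc$ and its reverse. Hence $X$ is Frobenius (resp. coseparable) in $\Zc$ if and only if $D$ is.

We first show that $F$ is Frobenius (resp. separable). For $M\in\Cc_A$, the isomorphism $c_M:DM\to M\diamond X$ is $A$-linear, since
\[
\mu D\circ Mc_A\circ c_MA=\mu D\circ c_{MA}=c_M\circ D\mu.
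\]
As $\va$ and $\Delta$ are morphisms in $\Zc$, we also have $M\va\circ c_M=\va M$ and
\[
M(c_D\circ\Delta)\circ c_M=Mc_D\circ c_MD\circ Dc_M\circ\Delta M=c_{MD}\circ Dc_M\circ\Delta M.
\]
Thus $c$ is an isomorphism between the comonads $D\ot-$ and $-\diamond X$ on $\Cc_A$. The first of these is Frobenius (resp. coseparable), because $D$ is so in $\Cc$. Our claim follows from Lemma~\ref{le:comonad}.

By the hypothesis on $\Cc$, the coalgebra $(X,c_A)$ is then Frobenius (resp. coseparable) in $\Tc_A^\#$. It remains to return to $\Zc$. Take $Z,Z'\in\Zc$ and $f:Z\to Z'$ in $\Tc_A^\#$, and put $f_0=\pi Z'\circ f$. If we compose \eqref{eq:mor} with $Zi$ and use \eqref{eq:squarezero} and the naturality of the half-braidings, we obtain
\[
iZ'\circ Vf_0\circ c^Z_V=iZ'\circ c_V^{Z'}\circ f_0V.
\]
Since $i$ is a split monomorphism, the natural transformations
\[
(c^{Z'}_N)^{-1}\circ Nf_0,\quad f_0N\circ(c_N^Z)^{-1}:\ NZ\to Z'N
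\]
agree at $N=V$. They agree everywhere because $V$ is a left $\ot$-generator, so $f_0$ is a morphism in $\Zc$. The assignment $f\mapsto f_0$ preserves composites and tensor products, because $\pi$ is an algebra morphism and $\pi Z\circ c_A=Z\pi$. It also sends $\eta g$ to $g$. It therefore takes a Frobenius system or normalized Casimir morphism for $X$ in $\Tc_A^\#$ to one in $\Zc$.
\end{proof}

\subsection{An obstruction to the Frobenius property}
The coalgebra in the next proof is modelled on Nakayama's example of a quasi-Frobenius algebra that is not Frobenius \cite{nak}. Objects of $\Zc$ take the place of his multiplicities.

\begin{proposition}\label{pr:nakayama}
Let $\Cc$ be an abelian monoidal category with a left $\ot$-generator. Assume that the tensor product is exact in each variable, that the tensor product of two nonzero objects is nonzero, and that $\Cc$ satisfies \Fr. Let $X_1,X_2\in\Zc$ have right adjoints in $\Zc$ and finite length in $\Cc$. If $X_1\cong X_2$ in $\Cc$, then $X_1\cong X_2$ in $\Zc$.
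\end{proposition}

\begin{proof}
We may assume that $X_1$ and $X_2$ are nonzero. Fix adjunctions $(b_i,d_i):X_i\dashv Y_i$ in $\Zc$, and put
\[
D_{ij}=X_iY_j,\qquad\Delta_{ilj}=X_ib_lY_j:D_{ij}\to D_{il}D_{lj},\qquad D=\bigoplus_{i,j=1}^2D_{ij}.
\]
On $D_{ii}$, let $\Delta=\Delta_{iii}$ and $\va=d_i$. On $D_{ij}$ with $i\neq j$, let $\Delta=\Delta_{iij}+\Delta_{ijj}$ and $\va=0$. The identities $\Delta_{ilh}D_{hj}\circ\Delta_{ihj}=D_{il}\Delta_{lhj}\circ\Delta_{ilj}$ and the adjunction identities show that $D$ is a coalgebra in $\Zc$.

We claim that $D$ is Frobenius in $\Cc$. There we can identify the two adjunctions with a single adjunction $X\dashv Y$. Then $D$ becomes the tensor product of the coalgebra $XY$ and the coalgebra $D_0$ over $\mathbb{Z}$ with basis $e_{11},e_{12},e_{21},e_{22}$ and
\[
\Delta(e_{ii})=e_{ii}\ot e_{ii},\qquad\Delta(e_{ij})=e_{ii}\ot e_{ij}+e_{ij}\ot e_{jj}\quad(i\neq j).
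\]
Let $t_0=e_{12}+e_{21}$. Let $B_0$ take the value $1$ on $e_{ij}\ot e_{ii}$ and $e_{jj}\ot e_{ij}$ for $i\neq j$, and the value $0$ on the other basis tensors. Both sides of the Casimir equation for $B_0$ are given by
\[
e_{ij}\ot e_{ii}\mapsto e_{ii},\qquad e_{ij}\ot e_{ij}\mapsto e_{ij},\qquad e_{jj}\ot e_{ij}\mapsto e_{jj}\qquad(i\neq j),
\]
and vanish on the other basis tensors. Also $B_0(t_0\ot-)=\va=B_0(-\ot t_0)$. So $(t_0,B_0)$ is a Frobenius system for $D_0$. Since $Y\dashv X$, Lemma~\ref{le:comatrix} provides one for $XY$, and the tensor product of the two systems proves the claim.

By Proposition~\ref{pr:center}, $D$ has a Frobenius system $(t,B)$ in $\Zc$. Let $p:D\to D_{12}$ be the projection, and choose an adjunction $(b',d'):Y_2\dashv X_2$ in $\Zc$. The morphism $\tau=X_1d'\circ(p\circ t)X_2:X_2\to X_1$ lies in $\Zc$, and $p\circ t=\tau Y_2\circ b'$. The only component of $\Delta$ whose first tensor factor is $D_{12}$ is $\Delta_{122}=X_1b_2Y_2$. Consequently
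\[
pD\circ\Delta\circ t=\tau Y_2D\circ w,
\]
where $w:\one\to X_2Y_2D$ is $X_2b_2Y_2\circ b'$ followed by the inclusion of $D_{22}$ in $D$ in the last factor. Now \eqref{eq:snake} gives
\[
p=D_{12}B\circ(pD\circ\Delta\circ t)D=\tau Y_2\circ X_2Y_2B\circ wD.
\]
Hence $\tau Y_2$ is an epimorphism in $\Cc$, that is, $(\mathrm{Coker}\,\tau)Y_2=0$. Since $Y_2\neq0$, the morphism $\tau$ is an epimorphism between objects of the same finite length. It is therefore invertible in $\Cc$, and then also in $\Zc$.
\end{proof}

\subsection{Representations of groups}
\begin{theorem}\label{th:group}
Let $\Gamma$ be a group, $k$ a field, and $\Cc$ the category of all left $k\Gamma$-modules. Then $\Cc$ satisfies \Sep, and the following assertions are equivalent:
\begin{itemize}
\item[(i)] every conjugacy class of $\Gamma$ other than $\{1\}$ is infinite;
\item[(ii)] $\Cc$ satisfies \Nn;
\item[(iii)] $\Cc$ satisfies \Fr.
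\end{itemize}
\end{theorem}

\begin{proof}
For $\alpha\in\Ch(P,Q)$, define linear maps $a_g:P\to Q$ by $\alpha_{k\Gamma}(1\ot p)=\sum_gg\ot a_g(p)$. The sum is finite for each $p$. Naturality and $\Gamma$-linearity give
\[
\alpha_N(n\ot p)=\sum_ggn\ot a_g(p),\qquad a_{hgh^{-1}}(hp)=ha_g(p).
\]
In particular, $a_1$ is $\Gamma$-linear. The maps attached to $V\alpha W$ are $v\ot p\ot w\mapsto gv\ot a_g(p)\ot w$. Hence $E(\alpha)=a_1$ is an expectation, and \Sep{} holds.

\un{$(i)\Rightarrow(ii)$}. If $P=k$, then $\{g\mid a_g\neq0\}$ is finite and stable under conjugation. By (i) it is contained in $\{1\}$, so $\alpha$ lies in $\Cc$.

\un{$(ii)\Rightarrow(iii)$} is part of Theorem~\ref{th:frob}.

\un{$(iii)\Rightarrow(i)$}. Let $\Omega\neq\{1\}$ be a finite conjugacy class, and let $\Gamma$ act on $k\Omega$ by conjugation. This module has the two half-braidings $g\ot n\mapsto n\ot g$ and $g\ot n\mapsto gn\ot g$. The resulting objects of $\Zc$ are finite dimensional Yetter-Drinfeld modules, so they have right adjoints. They are not isomorphic, since any isomorphism transports the flip to the flip. As $k\Gamma$ is a left $\ot$-generator, this contradicts Proposition~\ref{pr:nakayama}.
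\end{proof}

For example, both \Fr{} and \Sep{} hold for a free group of rank two, although the trivial module is not a generator. For a nontrivial finite group, \Sep{} holds in every characteristic and \Fr{} fails.

\section{Finite tensor categories}\label{se:finite}
In this section $k$ is algebraically closed and $\Cc$ is a finite tensor category over $k$. We use the following standard facts, see \cite{egno}. The unit object is simple, the tensor product is exact in each variable, the tensor product of nonzero objects is nonzero, and $\Zc$ is again a finite tensor category. By exactness, a projective generator is a left $\ot$-generator. Thus Propositions~\ref{pr:center} and \ref{pr:nakayama} are available.

\subsection{The coend}
Let $N^*$ be a left adjoint of $N$. The coend $L=\int^NN^*N$ exists and is a coalgebra in $\Zc$, see \cite{ds,bv,shimizu}. We recall this structure in terms of $\Ch$. The functor $-\ot P$ preserves coends, so the universal property of $L$ provides $\partial\in\Ch(\one,L)$ such that
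\begin{equation}\label{eq:coend}
\Cc(LP,Q)\to\Ch(P,Q),\qquad a\mapsto a\circ\partial P,
\end{equation}
is bijective for all $P$ and $Q$. Morphisms $c_V:LV\to VL$, $e:L\to\one$ and $\Delta_L:L\to LL$ in $\Cc$ are then defined by
\begin{equation}\label{eq:structure}
c_V\circ\partial V=V\partial,\qquad e\circ\partial=\one,\qquad\Delta_L\circ\partial=\partial\partial.
\end{equation}
Injectivity of \eqref{eq:coend} shows that $Le\circ\Delta_L=L$, that $c$ is natural, and that $c_\one=L$ and $c_{VW}=Vc_W\circ c_VW$. In a rigid category such a family $c$ is automatically invertible, so $L\in\Zc$.

Let $Z\in\Zc$. By \eqref{eq:coend} and \eqref{eq:structure}, a morphism $a:L\to Z$ lies in $\Zc$ if and only if $\alpha=a\circ\partial$ satisfies $V\alpha=c_V^Z\circ\alpha V$ for all $V$. This holds for $\alpha=\one$ and for $\alpha=\partial\partial$, so $e$ and $\Delta_L$ lie in $\Zc$. In components, the condition reads $\alpha_{NV}=Nc^Z_V\circ\alpha_NV$. Its solutions are the families $\alpha_V=c_V^Z\circ uV$ with $u\in\Cc(\one,Z)$. We obtain a natural isomorphism
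\begin{equation}\label{eq:free}
\Zc(L,Z)\cong\Cc(\one,Z),\qquad a\mapsto a\circ\partial_\one.
\end{equation}
In particular, $\Zc(L,\one)=ke$. Note that $\partial_\one$ is a section of $e$ in $\Cc$.

\subsection{The separability property}
\begin{theorem}\label{th:finite}
For a finite tensor category $\Cc$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $\Cc$ satisfies \Sep;
\item[(ii)] $e$ has a section in $\Zc$, that is, $\one$ is a direct summand of $L$ in $\Zc$;
\item[(iii)] $\Cc$ has an expectation.
\end{itemize}
All three hold if $\Cc$ satisfies \Fr.
\end{theorem}

\begin{proof}
\un{$(ii)\Rightarrow(iii)$}. Let $s$ be a section of $e$ in $\Zc$, so that $c_V\circ sV=Vs$. For $\alpha=a\circ\partial P$, put $E(\alpha)=a\circ sP$. Under \eqref{eq:coend}, a morphism $f$ of $\Cc$ corresponds to $f\circ eP$, the composite $g\circ\alpha\circ f$ to $g\circ a\circ Lf$, and $\alpha W$ to $aW$. This gives all the required identities except the one for $V\alpha$. By \eqref{eq:structure}, $V\alpha=Va\circ c_VP\circ\partial VP$, and therefore
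\[
E(V\alpha)=Va\circ c_VP\circ sVP=Va\circ VsP=VE(\alpha).
\]

\un{$(iii)\Rightarrow(i)$} is Proposition~\ref{pr:sep}.

\un{$(i)\Rightarrow(ii)$}. Choose an adjunction $(b,d):L\dashv Y$ in $\Zc$, and let $D=LY$ be the coalgebra of Lemma~\ref{le:comatrix}. In $\Cc$, the morphism $b$ has a left inverse, since
\[
(d\circ\partial_\one Y\circ Ye)\circ b=e\circ dL\circ Lb\circ\partial_\one=e\circ\partial_\one=\one.
\]
So $D$ is coseparable in $\Cc$. By Proposition~\ref{pr:center}, it has a normalized Casimir morphism $B$ in $\Zc$. The rest of the argument takes place in $\Zc$.

Let $\gamma=DB\circ\Delta D=BD\circ D\Delta$, so that $\gamma\circ\Delta=D$. With $W=YL$ we have $DD=LWY$. Since $\Delta=LbY$, the two expressions for $\gamma$ show that
\[
\gamma=L\gamma'=\gamma''Y,\quad\text{for some }\gamma':WY\to Y\text{ and }\gamma'':LW\to L.
\]
Put $g'=\gamma'L\circ Wb$ and $g''=Y\gamma''\circ bW$, two morphisms $W\to YL$. Then
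\[
bg'=Y\gamma L\circ bWb=g''b:\ W\to YLYL.
\]
If $q$ is the cokernel of $b$, it follows that the tensor product $(q\circ g'')b$ is zero. Now $b$ is nonzero and $\one$ is simple, so $b$ is a monomorphism. Exactness of the tensor product forces $q\circ g''=0$. Hence $g''=b\circ r$ for some $r:W\to\one$, and $\gamma''=dL\circ Lg''=Lr$. The equation $\gamma\circ\Delta=D$ becomes $L(r\circ b)Y=LY$, so the scalar $r\circ b$ equals $1$. Finally, $s=rL\circ Y\Delta_L\circ b$ is a morphism $\one\to L$ in $\Zc$, and
\[
e\circ s=r\circ YLe\circ Y\Delta_L\circ b=r\circ b=\one.
\]

For the last statement, observe that the objects $L$ and $\one\oplus\mathrm{Ker}\,e$ of $\Zc$ are isomorphic in $\Cc$. If \Fr{} holds, then they are isomorphic in $\Zc$ by Proposition~\ref{pr:nakayama}, and (ii) follows.
\end{proof}

\subsection{Fusion categories and Hopf algebras}
The center of a fusion category $\Cc$ over $k$ is semisimple if and only if the global dimension $\dim\Cc\in k$ is nonzero \cite[Cor.~2.5.9 and Theorem~2.6.7]{dsps}. In characteristic zero the global dimension is never zero \cite[Theorem~2.3]{eno}.

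\begin{theorem}\label{th:fusion}
Let $\Cc$ be a fusion category over $k$.
\begin{itemize}
\item[(i)] $\Cc$ satisfies \Sep{} if and only if $\dim\Cc\neq0$. In particular, \Sep{} always holds in characteristic zero.
\item[(ii)] $\Cc$ satisfies \Fr{} if and only if $\Cc\simeq\mathrm{vec}_k$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $\Zc$ is semisimple, then $e$ splits. Conversely, $L$ is projective in $\Zc$ by \eqref{eq:free}, because $\Cc$ is semisimple. If $e$ splits, then the unit of $\Zc$ is projective, and so $\Zc$ is semisimple \cite[Cor.~4.2.13]{egno}. Now apply Theorem~\ref{th:finite}.

(ii) The category $\mathrm{vec}_k$ satisfies \Nn, hence \Fr. For the converse we adapt the character-theoretic proof of Jordan's theorem on permutations without fixed points. Assume \Fr. Then $\Zc$ is semisimple, by Theorem~\ref{th:finite} and part (i). By Proposition~\ref{pr:nakayama}, the forgetful functor induces an injective morphism of real Grothendieck algebras
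\[
\omega:K_0(\Zc)_{\mathbb{R}}\to K_0(\Cc)_{\mathbb{R}},
\]
which commutes with the involutions given by duality. Equip both algebras with the inner product for which the classes of simple objects are orthonormal. Left multiplication by $y^*$ is then the adjoint of left multiplication by $y$.

Let $x=[L]-1\in K_0(\Zc)$. In $\Cc$ we have $L\cong\bigoplus_VV^*V$, with $V$ running over the simple objects up to isomorphism. Hence
\[
\omega(x)=\sum_{V\not\cong\one}[V]^*[V],
\]
and left multiplication by $\omega(x)$ is positive semidefinite. Since $\omega$ is injective, $x^*=x$, and $x$ has the same minimal polynomial as $\omega(x)$. So left multiplication by $x$ is positive semidefinite too. But $\langle x\cdot1,1\rangle=\dim\Zc(L,\one)-1=0$, which forces $x\cdot1=0$. Thus $\omega(x)=0$, and $\one$ is the only simple object of $\Cc$.
\end{proof}

An ad-invariant integral \cite{svo} on a Hopf algebra $H$ is a linear form $\lambda$ such that, for all $h,x\in H$,
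\[
\lambda(1)=1,\qquad h_1\lambda(h_2)=\lambda(h)1,\qquad\lambda(h_1xS(h_2))=\va(h)\lambda(x).
\]
Ardizzoni \cite{ard} showed that one exists if and only if the forgetful functor from Yetter-Drinfeld modules to $H$-modules is separable. We obtain a further characterization.

\begin{theorem}\label{th:hopf}
Let $H$ be a finite dimensional Hopf algebra over $k$, and let $\Cc$ be the category of finite dimensional left $H$-modules.
\begin{itemize}
\item[(i)] $\Cc$ satisfies \Sep{} if and only if $H$ has an ad-invariant integral.
\item[(ii)] $\Cc$ satisfies \Fr{} if and only if $H=k$.
\end{itemize}
\end{theorem}

\begin{proof}
We identify $\Zc$ with the category of finite dimensional left-left Yetter-Drinfeld modules, or of modules over the Drinfeld double $D(H)$.

(i) By \eqref{eq:free} and duality, $L^*$ represents the functor $Z\mapsto\mathrm{Hom}_H(Z,k)$ on $\Zc$. Hence $L^*$ is $H$, with the adjoint action and the coaction $\Delta$. The morphisms $k\to L^*$ in $\Zc$ are the multiples of the unit map. So $\one$ is a direct summand of $L$ if and only if there is an $H$-linear and $H$-colinear map $\lambda:L^*\to k$ with $\lambda(1)=1$. Such a map is precisely an ad-invariant integral, and Theorem~\ref{th:finite} applies.

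(ii) Only the necessity needs proof. Let $n=\dim H$, and let $Z\in\Zc$ be $H$ with the regular action and the coaction $h\mapsto h_1S(h_3)\ot h_2$. Both $Z^{\oplus n}$ and the regular module $D(H)$ are free of rank $n$ over $H$. If \Fr{} holds, then they are isomorphic in $\Zc$, by Proposition~\ref{pr:nakayama}. The counit is a nonzero morphism $Z\to k$ in $\Zc$, so
\[
n\leq\dim\Zc(Z^{\oplus n},k)=\dim\Zc(D(H),k)=1.\qedhere
\]
\end{proof}

Theorem~\ref{th:finite} decides \Sep{} for all finite tensor categories. Theorems~\ref{th:fusion} and \ref{th:hopf} suggest that $\mathrm{vec}_k$ is the only finite tensor category satisfying \Fr, but we have not proved this in general.

\end{document}
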